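\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\E{\mathbb{E}}
\def\pr#1{\mathbb{P}\{#1\}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Res{\operatorname{Res}}
\def\I{\mathcal{I}}
\def\Han{\mathcal{H}}
\def\Xs{\overline X}
\def\hrho{\hat\rho}
\def\Coms{\mathbb{C}}
\def\Ints{\mathbb{Z}}
\def\Reals{\mathbb{R}}
\def\intzi{\int_0^\infty}

\begin{document}
\begin{center}
  \large\textbf{Law of the first passage triple of stable and
  stable-like processes\\ with two-sided jumps}\\[1.5ex]
  \normalsize Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  An explicit series is obtained for the joint law of the time, the
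  undershoot and the overshoot at first passage, for every L\'evy
  process whose characteristic exponent has a convergent expansion in
  powers at infinity with leading order $\alpha\in(1,2]$.  This covers
  all stable processes with index in $(1,2)$, whatever their skewness
  and drift, as well as their tempered versions.  The series converges
  faster than geometrically at every point, and no arithmetic
  condition on $\alpha$ is needed.  The restriction $\alpha>1$ is
  sharp for a series of this form.  For non-monotone strictly stable
  processes with $\alpha\le1$, the law is given by a different series
  when $\alpha<1$ and by an explicit integral when $\alpha=1$.
\end{abstract}

\section{Introduction}
Consider a real L\'evy process $X$ started at $0$, with L\'evy measure
$\Pi$ and $\E e^{\ii yX_t}=e^{-t\Psi(y)}$.  Put
\[
  \Delta_t=X_t-X_{t-},\qquad \Xs_t=\sup_{s\le t}X_s,\qquad
  T_c=\inf\{t>0:X_t>c\},\quad c>0.
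\]
A hat will mark the corresponding object for $-X$.  For all processes
in this paper $X_t$ has a density $g_t$, so we may define
\[
  h_c(x,t)=\frac{\pr{X_t\in\dd x,\ \Xs_t\le c}}{\dd x},
  \qquad x<c,\ t>0 .
\]
This function governs the first passage triple
$(T_c,X_{T_c-},\Delta_{T_c})$.  Indeed, for $z>0$,
\begin{equation}\label{e:triple}
  \pr{T_c\in\dd t,\ X_{T_c-}\in\dd x,\ \Delta_{T_c}\in\dd z}
  =\mathbf 1\{x<c<x+z\}\,h_c(x,t)\,\dd t\,\dd x\,\Pi(\dd z),
\end{equation}
and the only other way to pass the level is to creep, that is, to have
$X_{T_c-}=X_{T_c}=c$; see section \ref{ss:fp}.

For the spectrally positive strictly stable process with
$\E e^{-qX_t}=e^{tq^\alpha}$, $1<\alpha<2$, Chi \cite{chi} proved that
\begin{equation}\label{e:chi}
  h_c(x,t)=\frac1\pi\sum_{k,n=1}^\infty(-1)^{k+n}
  \frac{\Gamma(k/\alpha+n)}{\Gamma(\alpha n)\,k!}\sin(\pi k/\alpha)\,
  c^{\alpha n-1}(c-x)^kt^{-k/\alpha-n}.
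\end{equation}
The proof depends on the absence of negative jumps and on scaling.  We
shall show that an everywhere convergent series in $t$, $c$ and $c-x$
requires neither.

When there are jumps of both signs, the closest results are integral
formulas.  Kuznetsov and Kwa\'snicki \cite{kk} found a generalized
eigenfunction expansion of $h_c$ for strictly stable processes that
are symmetric or have $\alpha>1$.  Kwa\'snicki \cite{kw22} extended it
to a class of processes with completely monotone jumps, in terms of
iterated integrals and an implicitly defined curve.  He also points
out that the expansion diverges for non-symmetric strictly stable
processes with $\alpha\le1$.  The quintuple law of \cite{dk} is
general, but is expressed through ladder renewal measures, which are
seldom explicit.  Series are known for the marginal law of $\Xs_1$, or
equivalently of $T_c$, in the strictly stable case.  Apart from
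special values of the skewness \cite{ku11}, they require $\alpha$ to
be irrational.  They converge absolutely for almost all $\alpha$
\cite{huk} but not for all irrational $\alpha$ \cite{ku13}, although
for irrational $\alpha$ a suitable order of summation always exists
\cite{hak}.  We know of no series for $h_c$ for a two-sided stable
process with drift or a two-sided tempered stable process.

Our assumption is that, for all sufficiently large $y>0$,
\begin{equation}\label{e:A}
  \Psi(y)=(\ii y)^\alpha
  P\big((\ii y)^{-\kappa_1},\dots,(\ii y)^{-\kappa_d}\big),
  \qquad P(0)=e^{-\ii\pi\alpha\rho},
\end{equation}
where $1<\alpha\le2$, $1-1/\alpha\le\rho\le1/\alpha$, all
$\kappa_j>0$, and $P$ is holomorphic near $0\in\Coms^d$.  Powers of
$\ii y$ are principal, and the normalization $|P(0)|=1$ only fixes the
unit of time.  The process $-X$ satisfies \eqref{e:A} with the same
$\alpha$ and $\kappa_j$ and with $\hrho=1-\rho$.  Here are some
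examples.
\begin{itemize}
\item A stable process with index $\alpha\in(1,2)$ is a strictly
  stable process with positivity parameter $\rho$ plus a drift
  $\mu t$.  It has $d=1$, $\kappa_1=\alpha-1$ and
  $P(w)=e^{-\ii\pi\alpha\rho}-\mu w$.
\item For a tempered stable process with index $\alpha\in(1,2)$,
  $\Psi$ is a linear combination of $1$, $y$,
  $(\lambda_+-\ii y)^\alpha$ and $(\lambda_-+\ii y)^\alpha$.  One can
  take $(\kappa_1,\kappa_2)=(1,\alpha-1)$.
\item To any of these, or to a Brownian motion, one may add
  independent strictly stable processes of smaller index, or compound
  Poisson jumps with a rational characteristic function.  In
  particular, the jumps need not be completely monotone.
\end{itemize}

The series is built in three steps.  First, taking
$\log P(0)=-\ii\pi\alpha\rho$, expand
\[
  P(w)^\tau=\sum_r p_r(\tau)w^r,\qquad r\in\{0,1,\dots\}^d .
\]
Each $p_r(\tau)$ is $e^{-\ii\pi\alpha\rho\tau}$ times a polynomial.
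Let $\chi_r$ be the entire function equal to $\Im p_r(\tau)/\tau$ for
real $\tau$.  Put $\gamma_r=\sum_j\kappa_jr_j$ and
$\tau_r(s)=(s+\gamma_r)/\alpha$.  For large $R$, let $Z_n$ be the
meromorphic function on $\Re s<0$ whose value for real $s$ is
\begin{equation}\label{e:Z}
  Z_n(s)=\Im\bigg[\int_0^R\Psi(y)^n(\ii y)^{-s}\frac{\dd y}y
  +\sum_r\frac{p_r(n)(\ii R)^{\alpha n-\gamma_r-s}}
  {s+\gamma_r-\alpha n}\bigg].
\end{equation}
Differentiation in $R$ shows that $Z_n$ does not depend on $R$.  For a
stable process, with or without drift, the two terms cancel and
$Z_n=0$.  With $q,\xi>0$ as parameters, define
\begin{equation}\label{e:GH}
  G_r(s)=\frac{\pi\chi_r(\tau)\,\xi^sq^{-\tau}}
  {\alpha\sin(\pi\tau)\sin(\pi s)}\bigg|_{\tau=\tau_r(s)},\qquad
  H_n(s)=\frac{(-1)^{n-1}Z_n(s)\,\xi^sq^{-n}}{n\sin(\pi s)} .
\end{equation}

Second, let $S_r$ be the set of $s<0$ such that $s\in\Ints$ or
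$\tau_r(s)\in\{0,-1,-2,\dots\}$.  Consider the residues
\[
  \Res_sG_r\ \ (s\in S_r),\ \text{ of weight }\tau_r(s)-s,\qquad
  \Res_{-m}H_n\ \ (m,n\ge1),\ \text{ of weight }m+n.
\]
Let $L_1(q,\xi)$ be the sum of those with weight in $(0,3/2]$, and for
$k\ge2$ let $L_k(q,\xi)$ be the sum of those with weight in
$(k-1/2,k+1/2]$.  These sums are finite.  Set $J_0=1$ and
\begin{equation}\label{e:J}
  J_N=\frac1N\sum_{k=1}^Nk\,[L_k(q,\xi)+\hat L_k(q,\eta)]\,J_{N-k}.
\end{equation}
Define $E_N(q,\xi)$ by the same recursion with $\hat L_k$ omitted.

Third, call a \emph{monomial} any function $q^{-\tau}\xi^{-u}\eta^{-v}$
with real exponents, possibly multiplied by nonnegative integer powers
of $\log q$, $\log\xi$, $\log\eta$.  Call a finite linear combination
of monomials a \emph{power sum}.  Each $J_N$ is a power sum.  Let
$J_N^\circ$ be what remains of $J_N$ when the monomials that are
polynomials in $q$ are deleted.  Define a linear map $\I$ on power
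sums by
\[
  \I[q^{-\tau}\xi^{-u}\eta^{-v}](t,a,b)
  =\frac{t^{\tau-1}a^{u-1}b^{v-1}}{\Gamma(\tau)\Gamma(u)\Gamma(v)},
\]
a factor $\log q$, $\log\xi$ or $\log\eta$ on the left becoming
$-\partial_\tau$, $-\partial_u$ or $-\partial_v$ on the right.

\begin{theorem}\label{t:main}
  Suppose $X$ satisfies \eqref{e:A}.
  \begin{enumerate}
  \item[(a)] Each $Q_N=J_N^\circ/(\xi+\eta)$ is a power sum.  For all
    $c>0$, $t>0$ and $x<c$, \eqref{e:triple} holds with
    \begin{equation}\label{e:main}
      h_c(x,t)=\sum_{N=1}^\infty
      \I[\xi^{-\alpha\rho}\eta^{-\alpha\hrho}Q_N](t,c,c-x).
    \end{equation}
  \item[(b)] There is $\beta>0$ such that the $N$th term is
    $O(N^{-\beta N})$, uniformly for $(\log t,\log c,\log(c-x))$ in
    any compact subset of $\Coms^3$.  Thus $h_c(x,t)$ is an entire
    function of these three logarithms.
  \item[(c)] If $\alpha\rho<1$, then $X$ does not creep over $c$.  If
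    $\alpha\rho=1$, then
    \[
      \frac{\pr{T_c\in\dd t,\ X_{T_c}=c}}{\dd t}
      =\sum_{N=1}^\infty\I[\xi^{-1}\eta^{-1}E_N](t,c,1),
    \]
    and the series converges absolutely.
  \end{enumerate}
\end{theorem}

Every term of \eqref{e:main} is therefore a finite combination of
powers of $t$, $c$, $c-x$ and their logarithms.  For a stable process
with drift $\mu$,
\[
  \chi_r(\tau)=\frac{(-\mu)^r}\tau\binom\tau r
  \sin(\pi\alpha\rho(r-\tau)).
\]
If moreover $\alpha$ is irrational, no logarithms occur, and the
residues that make up the $L_k$ are
\begin{equation}\label{e:res}
\begin{gathered}
  \frac{(-1)^{m+1}\mu^r}{\alpha\tau}\binom\tau r
  \frac{\sin(\pi\rho(m+r))}{\sin(\pi(m+r)/\alpha)}\,\xi^{-m}q^{-\tau},
  \qquad \tau=r-\frac{m+r}\alpha,\quad m\ge1,\\
  (-1)^{n+r}\frac{(n+r-1)!}{n!\,r!}\,
  \frac{\sin(\pi\alpha\rho(n+r))}{\sin(\pi\alpha(n+r))}\,
  \frac{(\mu\xi)^rq^n}{\xi^{\alpha(n+r)}},\qquad n\ge0,\quad n+r\ge1 .
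\end{gathered}
\end{equation}
For $\mu=0$ these are the terms of the series for the logarithm of the
Wiener--Hopf factor found in \cite{gj,ku11}.  The sines in the
denominators can be arbitrarily small.  The point of the weights is
that large residues occur in nearly cancelling pairs, and both members
of a pair have weight close to the same integer.

Now let $X$ be strictly stable and not monotone, with $\alpha\le1$.
After a change of the unit of time,
\begin{equation}\label{e:small}
  \Psi(y)=e^{-\ii\pi\alpha\rho}(\ii y)^\alpha\quad(y>0),\qquad
  0<\alpha\le1,\quad 0<\rho<1.
\end{equation}
The ladder height process is stable with index $\alpha\rho<1$
(\cite{bertoin}, Lemma VIII.1).  Hence $T_c<\infty$, there is no
creeping, and \eqref{e:triple} is the entire law of the triple.  For
every $\alpha$, the first formula in \eqref{e:GH} with $r=0$ reads
\begin{equation}\label{e:G0}
  G_0(s)=-\frac{\pi\sin(\pi\rho s)}{s\sin(\pi s)\sin(\pi s/\alpha)}
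  (\xi q^{-1/\alpha})^s .
\end{equation}

\begin{theorem}\label{t:small}
  Suppose $X$ satisfies \eqref{e:small}.  Let $c>0$, $t>0$ and
  $b=c-x>0$.
  \begin{enumerate}
  \item[(a)] Let $\alpha<1$.  Form $L_k$ as above, but from the terms
    $-\Res_sG_0$, $s>0$, with weight $s/\alpha-s$, and define $J_N$ by
    \eqref{e:J}.  Then
    \begin{equation}\label{e:small-series}
      h_c(x,t)=g_t(x)-\sum_{N=1}^\infty
      \intzi\I[q^{-1}J_N](t,c+y,b+y)\,\dd y .
    \end{equation}
    The $N$th term is $O(N^{-\beta N})$ for some $\beta>0$, locally
    uniformly in $t,c,b>0$.
  \item[(b)] Let $\alpha=1$, so that
    $g_1(u)=\sin(\pi\rho)/[\pi(1+2u\cos(\pi\rho)+u^2)]$.  Put
    \[
      \omega(u)=g_1(u)\exp\intzi\log(1+uv)\,g_1(-v)\,\dd v .
    \]
    Then
    \begin{equation}\label{e:cauchy}
      h_c(x,t)=g_t(x)-\frac{t^2}{cb}\int_0^1
      \frac{y(1-y)}{by+c(1-y)}\,\omega\Big(\frac{ty}c\Big)\,
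      \hat\omega\Big(\frac{t(1-y)}b\Big)\,\dd y .
    \end{equation}
  \end{enumerate}
\end{theorem}

The integrals in \eqref{e:small-series} are evaluated by
\[
  \intzi\frac{\dd y}{(c+y)^{1+s}(b+y)^{1+s'}}
  =\frac{{}_2F_1(1+s',1+s+s';2+s+s';x/c)}{(1+s+s')\,c^{1+s+s'}}
\]
and its derivatives in $s$ and $s'$.  For $\rho=1/2$, $\omega$ is
Darling's density \cite{darling}, and \eqref{e:cauchy} is due to
Kulczycki, Kwa\'snicki, Ma\l ecki and St\'os \cite{kkms}.

The two theorems together cover every non-monotone strictly stable
process and every stable process with $\alpha>1$.  They do not cover
stable processes with $\alpha\le1$ that are not strictly stable.

We record three consequences.  The first shows that the condition
$\alpha>1$ in Theorem \ref{t:main} cannot be relaxed.

\begin{cor}\label{c:sharp}
  Under \eqref{e:small}, $h_c(x,t)$ does not extend to an entire
  function of $\log t$, $\log c$ and $\log(c-x)$.
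\end{cor}

\begin{cor}\label{c:joint}
  Under \eqref{e:A}, the joint density of $X_t$ and $\Xs_t$ at
  $(x,c)$, $c>x\vee0$, is
  $\sum_{N\ge1}\I[\xi^{-\alpha\rho}\eta^{-\alpha\hrho}J_N](t,c,c-x)$.
\end{cor}

For strictly stable processes and almost every $\alpha\in(1,2)$, the
grouping can be undone and the coefficients become products.

\begin{cor}\label{c:product}
  Let $X$ satisfy \eqref{e:A} with $P$ constant, and be strictly
  stable.  Suppose that for some $C>1$, $|\alpha-m/n|\ge C^{-n}$ for
  all integers $m,n\ge1$.  Put
  \[
    A_m=(-1)^m\prod_{j=1}^m
    \frac{\sin(\pi(\rho+j/\alpha))}{\sin(\pi j/\alpha)},\qquad
    B_n=\prod_{j=1}^n
    \frac{\sin(\pi\alpha(\rho+j-1))}{\sin(\pi\alpha j)} .
  \]
  Then, with $u=\alpha\rho+m+\alpha n$ and $v=\alpha\hrho+k+\alpha l$,
  \begin{equation}\label{e:product}
    h_c(x,t)=\frac{\sin(\pi\rho)}\pi\sum_{m,n,k,l=0}^\infty
    A_mB_n\hat A_k\hat B_l\,
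    \frac{\Gamma((1+u+v)/\alpha)}{\Gamma(1+u)\Gamma(1+v)}\,
    \frac{c^u(c-x)^v}{t^{(1+u+v)/\alpha}},
  \end{equation}
  and the series converges absolutely.
\end{cor}

\begin{remark}
  1) If $\rho=1-1/\alpha$, then $A_m=\hat B_m=0$ for $m\ge1$,
  $B_n=(-1)^n$, and
  $\sin(\pi\rho)\hat A_k=(-1)^k\sin(\pi(k+1)/\alpha)$.  So
  \eqref{e:product} becomes \eqref{e:chi}.  Products of this kind
  appear in \cite{ku11,huk}, and the possibility of expanding the
  eigenfunctions of a strictly stable process in power series is
  mentioned in \cite{kk}.

  2) Some grouping is unavoidable, as it is for the supremum
  \cite{ku13}.  Fix $\rho\in(0,1)$.  If $p/n$ is in lowest terms and
  $p\rho\notin\Ints$, then $|B_n|\to\infty$ as $\alpha\to p/n$.  Such
  fractions are dense, as one sees by taking $p$ prime.  By Baire's
  theorem, for a dense $G_\delta$ set of admissible irrational
  $\alpha$ we have $|B_n|>e^{n^2}$ infinitely often.  For these
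  $\alpha$ the terms of \eqref{e:product} are unbounded at every
  $(c,x,t)$.
\end{remark}

Section \ref{s:general} collects the general facts that will be used.
Section \ref{s:proof} expands the Wiener--Hopf factors and then proves
the theorems and corollaries.  Throughout, $C$ denotes a large
constant that may change from line to line.  It never depends on the
indices $k,m,n,r,N$, or on a further constant $M$ that is chosen large
in terms of $C$.

\section{Some general results}\label{s:general}
\subsection{First passage and the Wiener--Hopf factors}\label{ss:fp}
A jump at time $t$ carries $X$ strictly above $c$ for the first time
exactly when $\Xs_{t-}\le c<X_{t-}+\Delta_t$.  By the compensation
formula (\cite{bertoin}, p.~7), the law of the triple on
$\{X_{T_c}>c\}$ is the right side of \eqref{e:triple}.  As $X_t$ has no
atoms, the same formula shows that almost surely no jump starts or
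ends at $c$.  This gives \eqref{e:triple} and the assertion following
it; see also \cite{chi}.  Since $X$ has no fixed jump times,
\begin{equation}\label{e:left}
  t\mapsto\E[f(c-X_t);\,\Xs_t\le c]\ \text{ is left-continuous for
  bounded continuous } f .
\end{equation}

Let $e_q$ be an exponential time of rate $q$ independent of $X$.  By
the Wiener--Hopf factorization (\cite{bertoin}, Theorem VI.5),
$\Xs_{e_q}$ and $\Xs_{e_q}-X_{e_q}$ are independent, with Laplace
transforms $\phi_q$ and $\hat\phi_q$, where
\begin{equation}\label{e:WH}
  \log\phi_q(\xi)=\intzi t^{-1}e^{-qt}\,
  \E[e^{-\xi(X_t\vee0)}-1]\,\dd t .
\end{equation}
The next lemma is a version of the Baxter--Donsker formula
\cite{bd,kw19}.

\begin{lemma}\label{l:BD}
  Let $q,\xi,\eta,R>0$ and $\ell(y)=\log(1+\Psi(y)/q)$.  Then
  $\log[\phi_q(\xi)\hat\phi_q(\eta)]=I(\xi)+\hat I(\eta)$, where
  \begin{equation}\label{e:I}
    I(\xi)=-\frac1{2\pi}\int_{-R}^R\frac{\ell(y)\,\dd y}{\xi+\ii y}
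    +\frac1\pi\Im\int_R^\infty
    \frac{\xi\,\ell(y)}{\xi+\ii y}\,\frac{\dd y}y .
  \end{equation}
  For a strictly stable process one may take $R=0$.
\end{lemma}
\begin{proof}
  Let $f(x)=e^{-\xi x}$ for $x\ge0$ and $f(x)=e^{\eta x}$ for $x<0$.
  Its Fourier transform $F(y)=(\xi+\ii y)^{-1}+(\eta-\ii y)^{-1}$ is
  $O(y^{-2})$, so
  $\E f(X_t)-1=(2\pi)^{-1}\int(e^{-t\Psi(y)}-1)F(y)\,\dd y$.
  Multiply by $t^{-1}e^{-qt}$ and integrate in $t$.  Fubini's theorem
  applies because $|e^{-t\Psi}-1|\le2\wedge t|\Psi|$.  By \eqref{e:WH}
  and Frullani's integral,
  $\log[\phi_q(\xi)\hat\phi_q(\eta)]=-(2\pi)^{-1}\int\ell F$.  On
  $|y|>R$, subtract $1/(\ii y)$ from the first summand of $F$ and add
  it to the second.  Since $\ell(-y)=\overline{\ell(y)}=\hat\ell(y)$,
  the formula follows.  In the strictly stable case let $R\to0$.
\end{proof}

\subsection{Inversion along Hankel contours}
A Hankel contour $\Han$ of radius $a$ consists of the rays
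$\arg z=\pm\theta$, $|z|\ge a$, where $\pi/2<\theta<\pi$, and the arc
$|z|=a$, $|\arg z|\le\theta$, oriented upward.  Recall that
$(2\pi\ii)^{-1}\int_\Han e^{qt}q^{-\tau}\dd q=t^{\tau-1}/\Gamma(\tau)$
for all $\tau\in\Coms$ and $t>0$.  Hence $\I$ is a triple Hankel
integral.  In particular, it commutes with integration over compact
sets of complex exponents.  We shall often use
\begin{equation}\label{e:gamma}
  \frac1{|\Gamma(w)|}\le C^NN^{-\Re w},\qquad
  (y/N)^\sigma\le C^Ne^y\qquad
  (|w|\le AN,\ \ 0\le\sigma\le AN,\ \ y\ge0),
\end{equation}
where $N\ge1$ and $C$ depends only on $A$.  The first bound follows by
taking a contour of radius $N$, and the second from
$y^\sigma e^{-y}\le\sigma^\sigma$.

\begin{lemma}\label{l:hankel}
  Suppose the Laplace transform of a measure on $[0,\infty)^n$ agrees,
  for large real arguments, with a function $F$ holomorphic on
  $\{|z_j|>M,\ |\arg z_j|<\pi,\ j=1,\dots,n\}$.  Suppose also that
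  $|F(z)|\le A\exp(A\sum_j|z_j|^\lambda)$ there, for some $A$ and
  $\lambda\in(0,1)$.  Then on $(0,\infty)^n$ the measure has the
  continuous density
  $(2\pi\ii)^{-n}\int_{\Han^n}e^{z\cdot x}F(z)\,\dd z$, where $\Han$
  has radius $2M$.
\end{lemma}
\begin{proof}
  Choose $\lambda'\in(\lambda,1)$, and then $\theta\in(\pi/2,\pi)$
  with $\lambda'\theta<\pi/2$.  Convolve the measure with the product
  of one-sided stable laws whose Laplace transform is
  $\exp(-\delta\sum_jz_j^{\lambda'})$.  The transform of the
  convolution decays faster than any power in $|\arg z_j|\le\theta$.
  So the convolution has a density given by the Bromwich integral, and
  each vertical line can be deformed into $\Han$.  As $\delta\to0$,
  the convolutions converge vaguely to the original measure.  By
  dominated convergence, their densities converge locally uniformly on
  $(0,\infty)^n$ to the stated integral.
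\end{proof}

\section{Proof of main results}\label{s:proof}
\subsection{Expansion of the Wiener--Hopf factors}
Assume \eqref{e:A}.  Fix $R\ge1$ so large that \eqref{e:A} holds for
$y\ge R$ and $|\log(P(w)/P(0))|\le1/2$ on the polydisc
$|w_j|\le2R^{-\kappa_j}$.  Fix
$0<\epsilon<\min(1,\kappa_1,\dots,\kappa_d)/20$ and write
$|r|=\sum_jr_j$.  Cauchy's estimate gives
$|p_r(\tau)|\le2^{-|r|}R^{\gamma_r}|e^{-\ii\pi\alpha\rho\tau}|
e^{|\tau|/2}$.  Since $\alpha|\rho-1/2|<1/2$, for $y\ge R$ we get
\begin{equation}\label{e:pbound}
  |p_r(\tau)(\ii y)^{\alpha\tau-\gamma_r-s}|
  \le2^{-|r|}y^{\Re(\alpha\tau-s)}
  e^{|\Re\tau|+3|\Im\tau|+3|\Im s|}.
\end{equation}
Let $D_r(s,\tau)$ be the entire function equal to
$\Im[p_r(\tau)(\ii R)^{\alpha\tau-\gamma_r-s}]$ on $\Reals^2$.  Then
$D_r(s,\tau)=\tau\chi_r(\tau)$ when $\tau=\tau_r(s)$, and
\begin{equation}\label{e:Dbound}
  |D_r(s,\tau)|\le2^{-|r|}C^{|\Re s|+|\Re\tau|}
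  e^{3|\Im\tau|+3|\Im s|}.
\end{equation}
From $\hat\Psi=\overline\Psi$ one finds
$\hat p_r(\tau)=e^{-\ii\pi(\alpha\tau-\gamma_r)}\overline{p_r(\tau)}$
for real $\tau$.  So passing to $-X$ conjugates the bracket that
defines $D_r$ and multiplies it by $e^{-\ii\pi s}$.  Hence
\begin{equation}\label{e:dual}
  \hat D_r(m,\tau)=(-1)^{m+1}D_r(m,\tau),\qquad m\in\Ints,\
  \tau\in\Coms .
\end{equation}

According to \eqref{e:Z}, $H_n=H_n^0+\sum_rG_{r,n}$, where
\begin{equation}\label{e:Grn}
\begin{gathered}
  G_{r,n}(s)=\frac{(-1)^{n-1}D_r(s,n)\,\xi^sq^{-n}}
  {n\sin(\pi s)\,(s+\gamma_r-\alpha n)},\\
  \Res_{-m}H_n^0=\frac{(-1)^{m+n-1}}{2\pi n\,\xi^mq^n}
  \int_{-R}^R\Psi(y)^n(\ii y)^{m-1}\dd y .
\end{gathered}
\end{equation}
For $n\ge1$, the residues of $\sin(\pi s)G_r(s)$ and
$\sin(\pi s)G_{r,n}(s)$ at $s=\alpha n-\gamma_r$ are
$\pm(-1)^n\chi_r(n)\xi^sq^{-n}$, and the poles are at most simple.
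Therefore
\begin{equation}\label{e:removable}
  \sin(\pi s)[G_r(s)+G_{r,n}(s)]\ \text{ is holomorphic at }
  s=\alpha n-\gamma_r,\qquad n\ge1 .
\end{equation}

The next lemma removes the small denominators by allowing complex
exponents.

\begin{lemma}\label{l:measure}
  One can write $L_k(q,\xi)=\int\xi^sq^{-\tau}\,\nu_k(\dd s,\dd\tau)$,
  where $\nu_k$ is a complex measure on $\Coms^2$ of total variation
  at most $C^k$, on whose support
  \begin{equation}\label{e:supp}
    |s|+|\tau|\le Ck,\qquad\Re s\le-\epsilon,\qquad
    \Re(\alpha\tau-s)\ge0,\qquad\Re(\tau-s)\ge k/C .
  \end{equation}
\end{lemma}
\begin{proof}
  Let $\Sigma_r=\Ints\cup(\alpha\Ints-\gamma_r)$.  For $m\ge1$ and
  $n\in\Ints$, call $(r,m,n)$ \emph{resonant} if
  $|\alpha n-\gamma_r+m|\le2\epsilon$.  Given $r$ and $m$, this happens
  for at most one $n$.  Divide the residues into the following
  \emph{pieces}.
  \begin{enumerate}
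  \item[(i)] For resonant $(r,m,n)$ with $n\le0$: the sum of the
    residues of $G_r$ over the set $\{-m,\alpha n-\gamma_r\}$.  It
    equals $(2\pi\ii)^{-1}\oint G_r$ over $|s+m|=3\epsilon$.
  \item[(ii)] For resonant $(r,m,n)$ with $n\ge1$: the residue
    $\Res_{-m}(G_r+G_{r,n})$.  By \eqref{e:removable} it equals
    $(2\pi\ii)^{-1}\oint(G_r+G_{r,n})$ over $|s+m|=3\epsilon$.
  \item[(iii)] Any remaining residue of $G_r$ at a point of $S_r$.  It
    equals $(2\pi\ii)^{-1}\oint G_r$ over the circle of radius
    $\epsilon$ about that point.
  \item[(iv)] $\Res_{-m}G_{r,n}$ for non-resonant $(r,m,n)$, $n\ge1$,
    and $\Res_{-m}H_n^0$.  These are multiples of $\xi^{-m}q^{-n}$,
    with coefficients bounded by $2^{-|r|}C^{m+n}$ and $C^{m+n}$,
    respectively.
  \end{enumerate}
  In (i) and (ii) the weights involved are within $2\epsilon$ of the
  integer $m+n$.  So no piece is split between two values of $k$, and
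  $L_k$ is a sum of whole pieces.

  A circle integral defines a measure on the points $(s,\tau_r(s))$ or
  $(s,n)$, and a piece of type (iv) defines a point mass at $(-m,n)$.
  Let $\nu_k$ be the sum of these measures over the pieces of $L_k$.
  The second and third conditions in \eqref{e:supp} are clear, and
  they imply $\Re(\tau-s)\ge(1-1/\alpha)|\Re s|$.  Also $\Re(\tau-s)$
  differs from the weight by at most $6\epsilon$.  This gives the
  other two conditions.  Finally, every circle is at distance at least
  $\epsilon$ from $\Sigma_r$, so all denominators are bounded away
  from zero on it.  By \eqref{e:Dbound}, each circle contributes at
  most $2^{-|r|}C^k$ to the total variation.  There are $O(k)$ pieces
  for each $r$, and $\sum_r2^{-|r|}<\infty$.
\end{proof}

\begin{prop}\label{p:WH}
  If $M$ is large enough, $q\ge M$ and $\xi,\eta\ge Mq^{1/\alpha}$,
  then
  \begin{equation}\label{e:expansion}
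    q^{-1}\phi_q(\xi)\hat\phi_q(\eta)
    =\xi^{-\alpha\rho}\eta^{-\alpha\hrho}
    \exp\sum_{k=1}^\infty[L_k(q,\xi)+\hat L_k(q,\eta)]
    =\xi^{-\alpha\rho}\eta^{-\alpha\hrho}\sum_{N=0}^\infty J_N .
  \end{equation}
\end{prop}
\begin{proof}
  Under \eqref{e:supp},
  $|\xi^sq^{-\tau}|=(\xi q^{-1/\alpha})^{\Re s}
  q^{-\Re(\tau-s/\alpha)}\le M^{-k/C}$.  So the pieces in the last
  proof are absolutely summable and may be rearranged.  The second
  equality in \eqref{e:expansion} follows, since \eqref{e:J} is the
  recursion for the coefficients of the exponential of a power series.

  We evaluate $I(\xi)$ in \eqref{e:I}.  Expanding $\ell$ in powers of
  $1/q$ and $(\xi+\ii y)^{-1}$ in powers of $1/\xi$ shows that its
  first term is $\sum_{m,n\ge1}\Res_{-m}H_n^0$.  In the second term
  insert the Mellin integrals
  \[
    \frac\xi{\xi+\ii y}=\frac1{2\pi\ii}\int_{\Re s=1/2}
    \frac{\pi\,\xi^s(\ii y)^{-s}}{\sin(\pi s)}\,\dd s,\qquad
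    \ell(y)=\frac1{2\pi\ii}\int_{\Re\tau=\epsilon}
    \frac{\pi\,\Psi(y)^\tau q^{-\tau}}{\tau\sin(\pi\tau)}\,\dd\tau,
  \]
  together with
  $\Psi(y)^\tau=\sum_rp_r(\tau)(\ii y)^{\alpha\tau-\gamma_r}$.  By
  \eqref{e:pbound} and $3<\pi$, everything converges absolutely.
  Integrating in $y$ first, we find that the second term equals
  \begin{equation}\label{e:high}
    \sum_r\frac1{2\pi\ii}\int_{\Re s=1/2}
    \frac{W_r(s)\,\xi^s}{\sin(\pi s)}\,\dd s,\qquad
    W_r(s)=\frac1{2\pi\ii}\int_{\Re\tau=\epsilon}
    \frac{\pi D_r(s,\tau)\,q^{-\tau}\,\dd\tau}
    {\tau\sin(\pi\tau)(s+\gamma_r-\alpha\tau)} .
  \end{equation}
  The function $W_r$ is holomorphic for
  $\Re s>\alpha\epsilon-\gamma_r$.  For non-real $s$ in this
  half-plane, move the $\tau$-line to the right through half-integers.
  By \eqref{e:Dbound} and $q\ge M$ the integral tends to $0$, and the
  poles at $\tau_r(s)$ and $1,2,\dots$ give
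  \begin{equation}\label{e:W}
    \frac{W_r(s)\,\xi^s}{\sin(\pi s)}
    =G_r(s)+\sum_{n=1}^\infty G_{r,n}(s).
  \end{equation}
  The right side is meromorphic in $\Coms$.  By \eqref{e:removable},
  its poles in $\Re s\le1/2$ lie in $\{0\}\cup S_r$.  Where
  $\Re s\le1/2$ and $s$ is at distance at least $1/4$ from $\Sigma_r$,
  it is at most a constant, depending on $r,q,\xi$, times
  $(C/M)^{|\Re s|}e^{-(\pi-3)|\Im s|}$.  As $\alpha>1$, for each
  integer $j$ one of the lines $\Re s=-j-1/4$, $\Re s=-j-3/4$ is at
  such a distance.  Moving the $s$-line to the left through these
  lines, we see that the $r$th term of \eqref{e:high} is the sum of
  the residues of \eqref{e:W} over $\{0\}\cup S_r$.  Thus $I(\xi)$ is
  $\sum_kL_k(q,\xi)$ plus the sum over $r$ of the residues at $0$.

  For $r\ne0$ the residue at $0$ is $W_r(0)/\pi$, and \eqref{e:high}
  applies at $s=0$ because $\gamma_r>\alpha\epsilon$.  By
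  \eqref{e:dual}, $\hat W_r(0)=-W_r(0)$.  Likewise
  $\Res_0\hat G_{0,n}=-\Res_0G_{0,n}$.  All these terms cancel in
  $I(\xi)+\hat I(\eta)$.  What remains is, by \eqref{e:G0},
  \[
    \Res_0G_0+\Res_0\hat G_0
    =-\alpha\rho\log(\xi q^{-1/\alpha})
    -\alpha\hrho\log(\eta q^{-1/\alpha})
    =\log(q\,\xi^{-\alpha\rho}\eta^{-\alpha\hrho}).
  \]
  Lemma \ref{l:BD} now gives \eqref{e:expansion}.
\end{proof}

\begin{lemma}\label{l:divide}
  $Q_N$ is a power sum in which all exponents of $\xi$ and $\eta$ are
  at most $-1$.
\end{lemma}
\begin{proof}
  Let $l$ be an odd integer and substitute
  $\log\eta=\log\xi+\ii\pi l$.  We claim that
  $L_k(q,\xi)+\hat L_k(q,\eta)$ becomes a polynomial in $q$.  The
  pieces of $L_k$ and $\hat L_k$ are indexed in the same way.  Adding
  corresponding pieces replaces $D_r(s,\tau)/\sin(\pi s)$ by
  \[
    \frac{D_r(s,\tau)+e^{\ii\pi ls}\hat D_r(s,\tau)}{\sin(\pi s)},
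  \]
  which is entire by \eqref{e:dual}.  For $r\ne0$ it vanishes on
  $\tau=0$, because $p_r(0)=\hat p_r(0)=0$.  Hence in $\Re s<0$ the
  function $G_r+\hat G_r$ has at most simple poles, located where
  $\tau_r(s)\in\Ints$.  So pieces of types (i) and (iii) contribute
  only multiples of $1,q,q^2,\dots$.  The function
  $G_{r,n}+\hat G_{r,n}$ has at most one pole, a simple one at
  $\alpha n-\gamma_r$.  It cancels that of $G_r+\hat G_r$, by the
  computation that gave \eqref{e:removable}.  So pieces of type (ii)
  contribute $0$, as do those of type (iv) that come from $G_{r,n}$.
  Finally, passing to $-X$ multiplies the integral in \eqref{e:Grn} by
  $(-1)^{m-1}$, while $\eta^{-m}=(-1)^m\xi^{-m}$, so the residues of
  $H_n^0$ and $\hat H_n^0$ cancel.  This proves the claim.

  By \eqref{e:J}, $J_N$ also becomes a polynomial in $q$.  The
  functions $q^{-\tau}\log^jq$ are linearly independent, so $J_N^\circ$
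  vanishes under the substitution, for every odd $l$.

  In the ring of power sums,
  $\eta^{\lambda+j}\equiv(-\xi)^j\eta^\lambda$ modulo $\xi+\eta$ for
  all $j\in\Ints$.  Thus $J_N^\circ$ is a multiple of $\xi+\eta$ plus a
  remainder $\sum_{0\le\lambda<1}\eta^\lambda f_\lambda(\log\eta)$,
  where the $f_\lambda$ are polynomials with coefficients depending on
  $q$ and $\xi$.  The remainder vanishes at
  $\log\eta=\log\xi+\ii\pi(2j+1)$ for all $j\in\Ints$.  As the
  sequences $j\mapsto j^ne^{2\pi\ii\lambda j}$, $n\ge0$,
  $0\le\lambda<1$, are linearly independent, the remainder is zero.
  Multiplication by $\xi+\eta$ raises the largest exponent of $\xi$,
  and that of $\eta$, by one, and $J_N$ has no positive exponents of
  $\xi$ or $\eta$.  This gives the last assertion.
\end{proof}

\subsection{Proof of theorems}
\begin{proof}[Proof of Theorem \ref{t:main}]
  By \eqref{e:J}, $J_N$ is the sum of
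  $\prod_{i=1}^j(L_{k_i}+\hat L_{k_i})/j!$ over the $2^{N-1}$
  compositions $N=k_1+\dots+k_j$.  Convolving the measures of Lemma
  \ref{l:measure} therefore gives
  \[
    \xi^{-\alpha\rho}\eta^{-\alpha\hrho}J_N
    =\int q^{-\tau}\xi^{-u}\eta^{-v}\,\dd\mu_N ,
  \]
  where $\mu_0$ is a point mass and, for $N\ge1$, $\mu_N$ has total
  variation at most $C^N$.  Put $\sigma=\Re(u+v)-\alpha$ and
  $\delta=\Re\tau+\sigma/\alpha$.  On the support of $\mu_N$,
  \begin{equation}\label{e:suppN}
  \begin{gathered}
    |\tau|+|u|+|v|\le CN,\qquad\Re u\ge\alpha\rho,\qquad
    \Re v\ge\alpha\hrho,\\
    \sigma\ge0,\qquad\delta\ge0,\qquad
    \sigma+\delta\ge\sigma+\Re\tau\ge N/C .
  \end{gathered}
  \end{equation}

  (a) By \eqref{e:gamma},
  $\intzi e^{-\xi a}|a^{u-1}/\Gamma(u)|\,\dd a\le C^N\xi^{-\Re u}$, and
  similarly for $v$.  Hence, for $M$ large and $q\ge M$,
  \eqref{e:expansion} can be inverted term by term in $(\xi,\eta)$:
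  \[
    q^{-1}\pr{\Xs_{e_q}\in\dd a,\ \Xs_{e_q}-X_{e_q}\in\dd b}
    =\sum_{N=0}^\infty\bigg[\int
    \frac{q^{-\tau}a^{u-1}b^{v-1}}{\Gamma(u)\Gamma(v)}\,\dd\mu_N\bigg]
    \dd a\,\dd b .
  \]
  Since $c-X_t=(c-\Xs_t)+(\Xs_t-X_t)$, it follows that for every $c>0$,
  \begin{equation}\label{e:resolvent}
    \intzi e^{-qt}\,\pr{\Xs_t\le c,\ c-X_t\in\dd b}\,\dd t
    =\sum_{N=0}^\infty\bigg[\int q^{-\tau}K\,\dd\mu_N\bigg]\dd b,
  \end{equation}
  where
  \[
    K=\frac1{\Gamma(u)\Gamma(v)}\int_0^{c\wedge b}
    (c-y)^{u-1}(b-y)^{v-1}\,\dd y .
  \]
  Let $(c,b)$ range over a compact subset of $(0,\infty)^2$.  Since
  $\alpha\rho,\alpha\hrho\le1$, the last integrand is bounded by
  $C^N(c\wedge b-y)^{\alpha-2}$, which is integrable.  So $K$ is
  continuous in $(c,b)$, and $|K|\le C^NN^{-\sigma}$.  For $|q|\ge M$
  and $|\arg q|<\pi$, \eqref{e:gamma} and \eqref{e:suppN} give
  \begin{equation}\label{e:growth}
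    |q^{-\tau}K|\le C^N|q|^{-\delta}\big(|q|^{1/\alpha}/N\big)^\sigma
    \le C^NM^{-\delta-\sigma}e^{M|q|^{1/\alpha}}
    \le C^NM^{-N/C}e^{M|q|^{1/\alpha}} .
  \end{equation}
  With $M$ large enough, the series in \eqref{e:resolvent} is
  therefore holomorphic in this region, and the sum of the absolute
  values of its terms is $O(e^{M|q|^{1/\alpha}})$.

  Integrate \eqref{e:resolvent} against a continuous $f\ge0$ with
  compact support in $(0,\infty)$.  As $1/\alpha<1$, Lemma
  \ref{l:hankel} applies, and the Hankel integral can be taken term by
  term.  We obtain
  \[
    \E[f(c-X_t);\,\Xs_t\le c]=\int f(b)\sum_{N=1}^\infty
    h^{(N)}(t,c,b)\,\dd b,\qquad
    h^{(N)}=\int\frac{t^{\tau-1}}{\Gamma(\tau)}K\,\dd\mu_N ,
  \]
  the term $N=0$ being zero.  This holds for almost every $t$.  The
  right side is continuous in $t$, so by \eqref{e:left} it holds for
  every $t>0$.

  It remains to identify $h^{(N)}$.  The Laplace transform of $K$ in
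  $(c,b)$ is $\xi^{-u}\eta^{-v}/(\xi+\eta)$.  So that of $h^{(N)}$ is
  \begin{equation}\label{e:F}
    F_N(t,\xi,\eta)=\frac1{\xi+\eta}\int
    \frac{t^{\tau-1}}{\Gamma(\tau)}\xi^{-u}\eta^{-v}\,\dd\mu_N
    =\frac1{2\pi\ii}\int_\Han e^{qt}\,
    \xi^{-\alpha\rho}\eta^{-\alpha\hrho}Q_N\,\dd q .
  \end{equation}
  The second equality holds because the Hankel integral annihilates
  polynomials in $q$.  By Lemma \ref{l:divide}, the right side is a
  finite sum of monomials with negative exponents of $\xi$ and $\eta$.
  Inverting each of them gives
  $h^{(N)}=\I[\xi^{-\alpha\rho}\eta^{-\alpha\hrho}Q_N]$.

  (b) Both $F_N$ and $h^{(N)}$ are entire functions of the logarithms
  of their arguments, and for all complex values of these logarithms
  \[
    h^{(N)}(t,c,b)=\frac1{(2\pi\ii)^2cb}\int_\Han\int_\Han
    e^{\xi+\eta}F_N(t,\xi/c,\eta/b)\,\dd\xi\,\dd\eta .
  \]
  Take $\Han$ of radius $N$, so that
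  $\int_\Han|e^\xi|\,|\dd\xi|\le C^N$.  We bound $F_N$ by its first
  expression in \eqref{e:F}.  The zeros of $\xi+\eta$ do no harm: on
  one of the circles of radius $1$ or $2$ about a given value of
  $\log\eta$ we have $|1+\eta/\xi|\ge1/C$, and the maximum principle
  applies.  As $\Re u,\Re v>0$ and $|\xi|,|\eta|\ge N$ on $\Han$,
  \eqref{e:gamma} and \eqref{e:suppN} yield
  \[
    |F_N(t,\xi/c,\eta/b)|\le C^N\int N^{-\Re(\tau+u+v)}\,\dd|\mu_N|
    \le C^NN^{-\beta'N},
  \]
  uniformly on compact sets of $(\log t,\log c,\log b)$.  Here
  $\beta'>0$ comes from the last inequality in \eqref{e:suppN} and
  does not depend on the compact set.  Take $\beta=\beta'/2$.

  (c) Fix $q\ge M$.  Holding $\eta$ fixed in \eqref{e:expansion}, we
  get $\phi_q(\xi)=a_q\,\xi^{-\alpha\rho}\exp\sum_kL_k(q,\xi)$ for some
  $a_q>0$.  By \eqref{e:supp} the sum tends to $0$ as $\xi\to\infty$.
  With a suitable normalization of local time, $1/\phi_q$ is the
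  Laplace exponent of the ascending ladder height process killed when
  the ladder time exceeds $e_q$.  The probability that this killed
  subordinator creeps over $c$ is $\E[e^{-qT_c};X_{T_c}=c]$.  By
  \cite{kyprianou}, Theorem 5.9, this probability is zero if the drift
  is zero.  Otherwise it equals the drift times the potential density
  at $c$, which is continuous.

  The drift is $\lim_{\xi\to\infty}1/(\xi\phi_q(\xi))$, which is $0$ if
  $\alpha\rho<1$ and $1/a_q$ if $\alpha\rho=1$.  In the second case
  $c\mapsto\E[e^{-qT_c};X_{T_c}=c]$ is continuous, with Laplace
  transform $\phi_q(\xi)/a_q=\xi^{-1}\sum_NE_N$.  Invert term by term
  in $\xi$ as in (a).  This replaces $K$ by $c^{u-1}/\Gamma(u)$, for
  which \eqref{e:growth} holds with $\sigma=\Re u-1$.  Lemma
  \ref{l:hankel}, applied to the measure
  $\pr{T_c\in\dd t,X_{T_c}=c}$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:small}]
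  (a) A rotation of the ray of integration gives, for
  $0<\Re s<\alpha$,
  \[
    \intzi\ell(y)(\ii y)^{-s}\frac{\dd y}y
    =\frac{\pi e^{-\ii\pi\rho s}q^{-s/\alpha}}{s\sin(\pi s/\alpha)} .
  \]
  Use Lemma \ref{l:BD} with $R=0$, and the Mellin integral for
  $\xi/(\xi+\ii y)$ on the line $\Re s=\alpha/2$.  This shows that
  $I(\xi)=(2\pi\ii)^{-1}\int_{\Re s=\alpha/2}G_0(s)\,\dd s$.  For
  $\xi<q^{1/\alpha}$, move the line to the right through lines at
  distance at least $\alpha/4$ from $\Ints\cup\alpha\Ints$.  Then
  $I(\xi)$ is the sum of the terms $-\Res_sG_0$, $s>0$.

  Take $\epsilon=\alpha/20$.  If $|m-\alpha n|\le2\epsilon$, the poles
  $m$ and $\alpha n$ both have weight within $1/10$ of $n-m$, so they
  belong to the same $L_k$.  Enclose them in the circle
  $|s-m|=3\epsilon$, and enclose every other pole in a circle of radius
  $\epsilon$.  The fraction in \eqref{e:G0} is uniformly bounded on
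  these circles.  As before, it follows that
  $\phi_q(\xi)\hat\phi_q(\eta)=\sum_NJ_N$ for fixed $\xi,\eta$ and large
  $q$, and that $J_N=\int q^{-\tau}\xi^s\eta^{s'}\dd\mu_N$.  Here, for
  $N\ge1$, $\mu_N$ has total variation at most $C^N$, and on its
  support
  \[
    \alpha\tau=s+s',\qquad\Re s,\Re s'\ge0,\qquad|s|+|s'|\le CN,\qquad
    \Re\tau\ge N/C .
  \]

  This time we invert in $q$ first.  We claim that
  \begin{equation}\label{e:fixed-t}
    \E e^{-\xi\Xs_t-\eta(\Xs_t-X_t)}=\sum_{N=0}^\infty
    \int\frac{t^\tau\xi^s\eta^{s'}}{\Gamma(1+\tau)}\,\dd\mu_N .
  \end{equation}
  For $\xi,\eta\in\Coms\setminus(-\infty,0]$, put
  $y=t(|\xi|+|\eta|)^\alpha$.  By \eqref{e:gamma}, the integrand is at
  most $C^N(y/N)^{\Re\tau}\le C^NM^{-N/C}e^{My}$.  So for $M$ large the
  series is dominated by a multiple of $e^{My}$.  For $\xi,\eta>0$,
  both sides of \eqref{e:fixed-t} are continuous in $t$ and have
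  Laplace transform $q^{-1}\sum_NJ_N$ for large $q$, which proves the
  claim.

  Since $\alpha<1$, the same bound allows us to apply Lemma
  \ref{l:hankel} in $(\xi,\eta)$.  Thus $(\Xs_t,\Xs_t-X_t)$ has on
  $(0,\infty)^2$ the density
  \[
    j_t(a,b)=\sum_{N=1}^\infty\int
    \frac{t^\tau a^{-s-1}b^{-s'-1}}
    {\Gamma(1+\tau)\Gamma(-s)\Gamma(-s')}\,\dd\mu_N
    =\sum_{N=1}^\infty\I[q^{-1}J_N](t,a,b).
  \]
  For $x<c$, the density of $X_t$ on $\{\Xs_t>c\}$ is
  $g_t(x)-h_c(x,t)=\intzi j_t(c+y,b+y)\,\dd y$.  The reciprocal of the
  product of gamma functions is at most $C^NN^{-(1-\alpha)\Re\tau}$.
  Moreover
  \begin{equation}\label{e:tail}
    \intzi|(c+y)^{-s-1}(b+y)^{-s'-1}|\,\dd y\le C^N,
  \end{equation}
  locally uniformly in $c>0$ and $\Re b>0$.  This justifies termwise
  integration and gives the stated rate.

  (b) Here $X_t\sim tX_1$ and $\Xs_t\sim t\Xs_1$.  By \eqref{e:WH} and
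  Frullani's integral,
  \[
    \E\frac1{q+\Xs_1}=\frac{\phi_q(1)}q
    =\frac1q\exp\Big[-\intzi\log(1+v/q)\,g_1(v)\,\dd v\Big].
  \]
  Letting $q\to0$ shows that $\Xs_1$ has no atom at $0$.  Both ends of
  the display extend to $q\in\Coms\setminus(-\infty,0]$.  Stieltjes
  inversion, as in \cite{cr}, shows that $\Xs_1$ has density
  \[
    \frac{\sin(\pi\pr{X_1>a})}{\pi a}
    \exp\Big[-\intzi\log|1-v/a|\,g_1(v)\,\dd v\Big],\qquad a>0.
  \]
  As $g_1$ is the Poisson kernel of the upper half-plane at
  $-e^{-\ii\pi\rho}$,
  \[
    \sin(\pi\pr{X_1>a})=\frac{\sin(\pi\rho)}{|a+e^{\ii\pi\rho}|},\qquad
    \int_\Reals\log|1-uv|\,g_1(v)\,\dd v=\log|1+ue^{\ii\pi\rho}| .
  \]
  It follows that $1/\Xs_1$ has density $\omega$.

  Let $U$ and $V$ be independent, with densities $\omega$ and
  $\hat\omega$.  Then $\Xs_{e_q}\sim e_q/U$ has density
  $q\,\E[Ue^{-qaU}]$, and likewise for $\Xs_{e_q}-X_{e_q}$ with $V$.
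  By independence, $\intzi e^{-qt}\pr{\Xs_t>c,\ c-X_t\in\dd b}\,\dd t$
  has density
  \[
    q\intzi\E\big[UVe^{-q(c+y)U-q(b+y)V}\big]\,\dd y
    =\E\Big[\frac{UV}{U+V}\,e^{-q(cU+bV)}\Big].
  \]
  The substitution $cU=ty$, $bV=t(1-y)$ shows that this is the Laplace
  transform in $t$ of the term subtracted in \eqref{e:cauchy}.  That
  term is continuous, so by \eqref{e:left} the formula holds for every
  $t$.
\end{proof}

\subsection{Proofs of corollaries}
\begin{proof}[Proof of Corollary \ref{c:sharp}]
  Let $\alpha<1$.  By \eqref{e:tail}, the series in
  \eqref{e:small-series} is analytic in $x$ near $0$.  Fourier
  inversion gives
  $|g_1^{(k-1)}(0)|=\Gamma(k/\alpha)|\sin(\pi\rho k)|/(\pi\alpha)$, so
  the Taylor series of $g_t$ at $0$ has radius zero.  Hence
  $h_c(\cdot,t)$ is not analytic at $0$.

  Let $\alpha=1$ and $0<x<c/2$.  The functions $\omega$ and
  $\hat\omega$ are holomorphic in the unit disc slit along $(-1,0]$,
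  and bounded near $0$.  So the term subtracted in \eqref{e:cauchy} is
  holomorphic in the slit disc $|t|<c/2$.  But $g_t(x)$ has poles
  there, at $t=-xe^{\pm\ii\pi\rho}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:joint}]
  The density is $\partial h_c(x,t)/\partial c$.  By Theorem
  \ref{t:main}(b), \eqref{e:main} may be differentiated term by term.
  Now use $(\partial_a+\partial_b)\I[F]=\I[(\xi+\eta)F]$ and the fact
  that $\I$ annihilates polynomials in $q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:product}]
  By \eqref{e:res} and the condition on $\alpha$, the absolute values
  of the coefficients of $L_k$ add up to at most $C^k$.  Those of $J_N$
  then add up to at most $C^N$.  The same holds for $Q_N$, because
  the reduction modulo $\xi+\eta$ in Lemma \ref{l:divide} produces
  $O(N)$ quotient terms from each monomial.  Every monomial
  $q^{-\tau}\xi^{-u}\eta^{-v}$ of $Q_N$ has exponents $O(N)$ and
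  $\tau+u+v\ge N/C$.  By \eqref{e:gamma}, \eqref{e:main} remains
  absolutely convergent when split into monomials.  We may therefore
  collect them by a formal computation.

  Put $z=q^{1/\alpha}/\xi$ and $w=q^{1/\alpha}/\eta$.  Then
  $\sum_NJ_N=\mathcal A(z)\mathcal B(z^\alpha)
  \hat{\mathcal A}(w)\hat{\mathcal B}(w^\alpha)$, where
  \[
    \mathcal A(z)=\exp\sum_{m=1}^\infty
    \frac{\sin(\pi\rho m)(-z)^m}{m\sin(\pi m/\alpha)},\qquad
    \mathcal B(z)=\exp\sum_{n=1}^\infty
    \frac{\sin(\pi\alpha\rho n)(-z)^n}{n\sin(\pi\alpha n)} .
  \]
  As $\alpha$ is irrational,
  $\sum_NJ_N^\circ=[\mathcal A(z)\hat{\mathcal A}(w)-1]
  \mathcal B(z^\alpha)\hat{\mathcal B}(w^\alpha)$.  We argue as in the
  proof of the $q$-binomial theorem.  Taking logarithms, one checks
  \[
    (1+ze^{\ii\pi\alpha\rho})\mathcal B(e^{\ii\pi\alpha}z)
    =(1+ze^{-\ii\pi\alpha\rho})\mathcal B(e^{-\ii\pi\alpha}z),
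  \]
  whence $\mathcal B(z)=\sum_nB_n(-z)^n$.  Similarly, with
  $\zeta=e^{\ii\pi/\alpha}$,
  \[
    V(z):=\frac{\mathcal A(\zeta z)}{1+ze^{-\ii\pi\rho}}
    =\frac{\mathcal A(z/\zeta)}{1+ze^{\ii\pi\rho}} .
  \]
  Thus $(1+\zeta ze^{\ii\pi\rho})V(\zeta z)
  =(1+\zeta^{-1}ze^{-\ii\pi\rho})V(z/\zeta)$, whence
  $V(z)=\sum_mA_mz^m$.  Since $e^{\pm\ii\pi\hrho}=-e^{\mp\ii\pi\rho}$,
  \[
    \mathcal A(\zeta z)\hat{\mathcal A}(\zeta w)
    -\mathcal A(z/\zeta)\hat{\mathcal A}(w/\zeta)
    =-2\ii\sin(\pi\rho)(z+w)V(z)\hat V(w).
  \]
  The part of degree $j$ on the left is $2\ii\sin(\pi j/\alpha)$ times
  that of $\mathcal A(z)\hat{\mathcal A}(w)$.  Also
  $(z+w)/(\xi+\eta)=q^{1/\alpha}/(\xi\eta)$.  Hence, with $u$ and $v$
  as in the corollary and $\theta=(m+k+1)/\alpha+n+l$,
  \[
    \xi^{-\alpha\rho}\eta^{-\alpha\hrho}\sum_NQ_N
    =-\sin(\pi\rho)\sum_{m,n,k,l}
    \frac{A_mB_n\hat A_k\hat B_l}{\sin(\pi\theta)}\,
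    q^\theta\xi^{-1-u}\eta^{-1-v}.
  \]
  Finally, apply $\I$, and use
  $1/\Gamma(-\theta)=-\Gamma(1+\theta)\sin(\pi\theta)/\pi$ and
  $1+\theta=(1+u+v)/\alpha$.
\end{proof}

\end{document}
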